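\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\cH}{\mathcal{H}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{A short uniqueness proof for quantitative photoacoustic tomography
with piecewise constant parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
In \emph{quantitative} photoacoustic tomography, one asks whether the initial
pressure generated by a laser pulse determines the absorption, diffusion and
Gr\"uneisen coefficients of a medium. Naetar and Scherzer proved that it does if
the coefficients are piecewise constant, reference values are given at one point,
and the light flux is not tangential to the interfaces.

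We give a simpler proof of their theorem. It consists of one comparison lemma for
two media with the same data, which follows directly from the weak formulation.
Detection of the interfaces is the special case in which one of the media is
homogeneous. Neither the De Giorgi--Nash--Moser theorem nor a reformulation as a
transmission problem is needed.

\paragraph*{Keywords.} Quantitative photoacoustic tomography, inverse problems,
uniqueness, discontinuous coefficients

\paragraph*{AMS subject classifications.} 35R30, 35R05, 92C55

\section{Introduction}
\label{sec:intro}

In photoacoustic tomography, a body absorbs part of a laser pulse, expands, and
emits a sound wave. Recording this wave outside the body allows one to compute its
initial pressure \cite{KucKun08}. The pressure depends both on the material and on
the amount of light that reaches it. Separating the two is the task of
\emph{quantitative} photoacoustic tomography (qPAT).

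In a strongly scattering medium occupying a connected open set
$\Omega\subset\mathbb{R}^3$, the \emph{fluence} $u$ and the \emph{initial pressure}
$\cH$ are modelled by
\begin{equation}
\label{eq:model}
  -\div(D\nabla u)+\mu u=0,\qquad \cH=\Gamma\mu u .
\end{equation}
Here $\mu$ is the \emph{absorption coefficient}, $D$ the \emph{diffusion
coefficient} and $\Gamma$ the \emph{Gr\"uneisen parameter}. We are given $\cH$ and
look for $\mu,D,\Gamma$. The boundary values of $u$ are unknown.

The literature on this problem is surveyed in \cite{CoxLauArrBea12,TarCox24}. For
Lipschitz coefficients, Bal and Ren proved that no number of illuminations at one
wavelength determines all three parameters \cite{BalRen11}, and they obtained
uniqueness from multi-spectral data \cite{BalRen12}. Naetar and Scherzer
\cite{NaeSch14} showed that one wavelength suffices for piecewise constant
parameters, given reference values and two conditions on the direction of
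$\nabla u$. Their method was adapted to the case of known $\Gamma$, where these
conditions are unnecessary, in \cite{BerMusNaeSch15}. Alberti and Ammari
\cite{AlbAmm17} obtained related results under sparsity assumptions.

The proof in \cite{NaeSch14} has four stages. The equation is first turned into a
transmission problem, with continuity of $u$ supplied by the De Giorgi--Nash--Moser
theorem. The interfaces are then located by distinguishing three types of jump.
Next, three combinations of the parameters are computed from one subregion to the
next. Finally, an algebraic system shows which reference values are needed.

We replace these stages by a comparison of two media that produce the same data in
a connected open set $U$ (Lemma~\ref{lem:comparison}). The quotient of their
fluences is both piecewise constant and weakly differentiable, so it is constant.
Thus one function solves both equations, and we can subtract them. The three
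propositions of \cite{NaeSch14} follow by taking for $U$ a ball, the whole domain
and a single subregion. In particular, no classification of jumps is required:
wherever $\cH$ is $C^2$, it is also the data of a \emph{homogeneous} medium, and we
compare with that medium.

The individual tools are familiar. The identity \eqref{eq:ratio} below is taken from
\cite{NaeSch14}. Separating the coefficient from the fluence by their different
regularity is the idea behind \cite{RosRazNtz09,AlbAmm17}. Subtracting two equations
with a common solution is standard in coefficient identification; see
\cite{BacNgu19} and the references there. Our contribution is the reduction of the
whole theorem, including jump detection, to one elementary lemma.

Section~\ref{sec:illposed} describes the non-uniqueness that is always present.
Section~\ref{sec:uniqueness} contains the proof, and Section~\ref{sec:conclusion}
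concludes. The textbook facts we use are stated in Appendix~\ref{sec:facts}.

\section{Ill-posedness of qPAT without reference values}
\label{sec:illposed}

We identify functions that agree almost everywhere. By a \emph{fluence} in an open
set $U$ we mean a function $u\in H^1_{\mathrm{loc}}(U)$ which lies locally between
two positive constants and satisfies
\begin{equation}
\label{eq:weak}
  \int_U D\nabla u\cdot\nabla\phi+\mu u\phi\,dx=0
  \qquad\text{for all }\phi\in C_c^\infty(U).
\end{equation}

\begin{example}[cf.\ \cite{NaeSch14}]
\label{ex:scaling}
Equation \eqref{eq:weak} is linear in $u$ and linear in $(\mu,D)$. Hence, for all
constants $c,\lambda>0$, the quadruple
\begin{equation}
\label{eq:scaling}
  (\tilde\mu,\tilde D,\tilde\Gamma,\tilde u)
  =\Bigl(\lambda\mu,\ \lambda D,\ \frac{\Gamma}{c\lambda},\ cu\Bigr)
\end{equation}
also satisfies \eqref{eq:weak}, and it produces the same $\cH$.
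\end{example}

We will show that, under the hypotheses of \cite{NaeSch14}, there is no other
ambiguity.

\section{Uniqueness of piecewise constant parameters}
\label{sec:uniqueness}

We work under the assumptions used in \cite[Section~3 and Appendix~A]{NaeSch14}.
The parameters take constant values $\mu_m,D_m,\Gamma_m>0$ on disjoint connected
open sets $\Omega_1,\dots,\Omega_M\subset\Omega$. Further, $u$ is a fluence in
$\Omega$, $u_m=u|_{\Omega_m}$ and $\cH=\Gamma\mu u$.

For $m\neq n$, let $T_{mn}$ be the regular part of the interface
$\Omega\cap\partial\Omega_m\cap\partial\Omega_n$. It consists of the points with an
open neighbourhood $V$ that is cut by a $C^1$ graph into $V\cap\Omega_m$ and
$V\cap\Omega_n$. We write $\nu$ for a unit normal on $T_{mn}$, and we assume that
$\nabla u_m$ extends continuously to $T_{mn}$. The remaining set
\begin{equation*}
  S=\Omega\setminus\Bigl(\bigcup_m\Omega_m\cup\bigcup_{m\ne n}T_{mn}\Bigr)
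\end{equation*}
of corners and junctions is assumed to have zero area (two-dimensional Hausdorff
measure). In particular, $\bigcup_m\Omega_m$ has full volume in $\Omega$ and is
dense.

By interior regularity, $u$ and $\cH$ are smooth in each $\Omega_m$, where
\begin{equation}
\label{eq:ratio}
  \frac{\Delta\cH}{\cH}=\frac{\Delta u}{u}=\frac{\mu}{D}.
\end{equation}

The following lemma is a converse to Example~\ref{ex:scaling}.

\begin{lemma}
\label{lem:comparison}
Let $U\subset\Omega$ be open and connected. Let $\tilde\mu,\tilde D,\tilde\Gamma>0$
be constant on each $U\cap\Omega_m$, and let $\tilde u$ be a corresponding fluence
in $U$ with $\tilde\Gamma\tilde\mu\tilde u=\cH$. Put $\lambda=\tilde D/D$, with
value $\lambda_m$ on $U\cap\Omega_m$.
\begin{enumerate}
\item[(a)] There is a constant $c>0$ such that \eqref{eq:scaling} holds in $U$.
\item[(b)] If $\lambda_m\neq\lambda_n$, then $\nabla u_m\cdot\nu=0$ on
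  $T_{mn}\cap U$.
\item[(c)] If $\lambda_m=\lambda_n$ whenever $T_{mn}$ meets $U$, then $\lambda$ is
  constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since the data agree,
\begin{equation*}
  \log\tilde u-\log u=\log(\Gamma\mu)-\log(\tilde\Gamma\tilde\mu).
\end{equation*}
The left side belongs to $H^1_{\mathrm{loc}}(U)$, and the right side shows that its
gradient vanishes almost everywhere. So it is a constant $\log c$, which gives
$\tilde u=cu$ and $\tilde\Gamma\tilde\mu=\Gamma\mu/c$. By \eqref{eq:ratio} for both
media, $\tilde\mu/\tilde D=\mu/D$, that is, $\tilde\mu=\lambda\mu$.

(b) By (a), $u$ also satisfies \eqref{eq:weak} with coefficients
$\lambda\mu,\lambda D$. From this equation subtract $\lambda_n$ times
\eqref{eq:weak}. If $\phi$ is supported near a point of $T_{mn}\cap U$, only the
integral over $\Omega_m$ survives, and the divergence theorem gives
\begin{equation*}
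\begin{aligned}
  0&=(\lambda_m-\lambda_n)\int_{\Omega_m}D_m\nabla u\cdot\nabla\phi+\mu_m u\phi\,dx\\
   &=(\lambda_m-\lambda_n)\,D_m\int_{T_{mn}}(\nabla u_m\cdot\nu)\,\phi\,dA ,
\end{aligned}
\end{equation*}
with $\nu$ pointing out of $\Omega_m$. As $\phi$ is arbitrary and
$\nabla u_m\cdot\nu$ is continuous, the claim follows.

(c) The hypothesis makes $\lambda$ locally constant on $U\setminus S$. The
projections of $S$ onto the coordinate planes have zero area, so almost every line
parallel to an axis misses $S$. Integrating along these lines, we get
$\int_U\lambda\,\partial_i\phi\,dx=0$ for $i=1,2,3$ and all
$\phi\in C_c^\infty(U)$. Hence $\lambda$ is constant.
\end{proof}

We first apply the lemma in a ball to find the jumps. Let $J_k(f)$ be the set of
points of $\Omega$ having no neighbourhood in which $f$ is $C^k$. The first
condition of \cite{NaeSch14} is
\begin{equation}
\label{eq:cond1}
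  \nabla u\cdot\nu\neq0\quad\text{almost everywhere on }
  J_0(D)\setminus\bigl(J_0(\Gamma\mu)\cup J_0(\mu/D)\bigr),
\end{equation}
with respect to area. Here and below, the normal derivative may be taken from
either side, because $m$ and $n$ can be exchanged in
Lemma~\ref{lem:comparison}(b).

\begin{proposition}
\label{prop:jumps}
If \eqref{eq:cond1} holds, then
\begin{equation*}
  J_0(\mu)\cup J_0(D)\cup J_0(\Gamma)=J_2(\cH),
\end{equation*}
and hence the same is true for the closures.
\end{proposition}

\begin{proof}
In a ball where the parameters are constant, $\cH$ is smooth by interior regularity.

Conversely, let $\cH$ be $C^2$ in a ball $B\subset\Omega$. The continuous function
$\Delta\cH/\cH$ takes finitely many positive values on a dense subset of $B$ by
\eqref{eq:ratio}, so it is a constant $\kappa>0$. Thus the homogeneous medium
$(\tilde\mu,\tilde D,\tilde\Gamma)=(\kappa,1,1/\kappa)$ with fluence
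$\tilde u=\cH$ produces the data $\cH$ in $B$.

Apply Lemma~\ref{lem:comparison} with $U=B$, so that $\lambda=1/D$. By (a),
$\Gamma\mu$ and $\mu/D$ are constant in $B$. A nonempty set $T_{mn}\cap B$ has
positive area, so (b) and \eqref{eq:cond1} rule out a jump of $D$ across it. By (c),
$D$ is constant in $B$, and then so are $\mu$ and $\Gamma$.
\end{proof}

Next, we apply the lemma in the whole domain. The second condition of
\cite{NaeSch14} is that
\begin{equation}
\label{eq:cond2}
  \text{every nonempty }T_{mn}\text{ contains a point where }\nabla u\cdot\nu\neq0 .
\end{equation}

\begin{proposition}
\label{prop:values}
Assume \eqref{eq:cond2}. Every medium that is constant on the same subregions and
produces the data $\cH$ is given by \eqref{eq:scaling} with constants $c,\lambda$.
In particular, $\cH$, the partition and one triple $(\mu_n,D_n,\Gamma_n)$ determine
$\mu,D,\Gamma$.
\end{proposition}

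\begin{proof}
Take $U=\Omega$ in Lemma~\ref{lem:comparison}. By (b) and \eqref{eq:cond2}, the
hypothesis of (c) holds, so the function $\lambda$ in (a) is constant. If the two
media agree on $\Omega_n$, then $\lambda=c=1$.
\end{proof}

Applied in a single subregion, the lemma tells us which reference values are needed.

\begin{proposition}
\label{prop:reference}
Fix $n$ and $x\in\Omega_n$. Together with $\cH|_{\Omega_n}$, any two of the items
\begin{equation*}
  \text{(i) }\mu_n\text{ or }D_n,\qquad
  \text{(ii) }\Gamma_n,\qquad
  \text{(iii) }u(x)
\end{equation*}
determine $(\mu_n,D_n,\Gamma_n)$. A single item does not, even if (i) is replaced by
the pair $(\mu_n,D_n)$ or (iii) by the function $u_n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:comparison}(a) with $U=\Omega_n$ and Example~\ref{ex:scaling}, the
candidates are exactly the quadruples \eqref{eq:scaling} with constants
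$c,\lambda>0$. The three items, in either form, say that $\lambda=1$, $c\lambda=1$
and $c=1$, respectively. Any two of these equations force $c=\lambda=1$. One alone
leaves infinitely many triples.
\end{proof}

Together, the propositions give the uniqueness theorem for an unknown partition.

\begin{theorem}[Naetar and Scherzer]
\label{thm:main}
Consider two piecewise constant media as above, each with its own partition and
fluence, which satisfy \eqref{eq:cond1} and \eqref{eq:cond2} and produce the same
$\cH$. If they have the same values of $(\mu,\Gamma)$, or of $(D,\Gamma)$, at one
point off the interfaces, then their parameters and fluences coincide in $\Omega$.
\end{theorem}

\begin{proof}
The function $\cH$ is smooth in each subregion $\Omega_m$ of the first medium. By
Proposition~\ref{prop:jumps}, the second medium has no jump in this connected set,
so it is constant there. Proposition~\ref{prop:values} gives \eqref{eq:scaling} with
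constants $c,\lambda$, and the reference values force $c=\lambda=1$.
\end{proof}

The proofs also cover several measurements $\cH^k=\Gamma\mu u^k$, $k=1,\dots,K$.
The function $\lambda$ does not depend on $k$, so Lemma~\ref{lem:comparison}(b)
holds for all $u^k$ at once. We may therefore replace $\nabla u\cdot\nu$ by
$\max_k|\nabla u^k\cdot\nu|$ in \eqref{eq:cond1} and \eqref{eq:cond2}, and
$J_2(\cH)$ by $\bigcup_kJ_2(\cH^k)$. Both conditions then follow from the
determinant condition of \cite{NaeSch14},
\begin{equation}
\label{eq:det}
  \max_{i,j,k}\bigl|\det(\nabla u^i,\nabla u^j,\nabla u^k)\bigr|>0,
\end{equation}
imposed almost everywhere \emph{on the interfaces}. In \cite{NaeSch14}, condition
\eqref{eq:det} is used at interface points but stated for almost all points of
$\Omega$. The following extension of an example from that paper shows that it has to
be read in the first sense.

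\begin{example}
In $\Omega=(-1,1)^3$, let $\lambda=1$ for $y>0$ and $\lambda=2$ for $y<0$. The
functions $e^x$, $\cosh y$ and $e^z$ solve $\Delta u=u$, and their $y$-derivatives
vanish on $\{y=0\}$. Hence they are fluences, with the same data, for both
$(\mu,D,\Gamma)=(1,1,1)$ and $(\lambda,\lambda,1/\lambda)$. The determinant of their
gradients is $e^{x+z}\sinh y$, which vanishes only on the interface.
\end{example}

Although we did not need them, the reconstruction formulas of \cite{NaeSch14} can
also be read off in integrated form. For $\phi$ supported near a point of $T_{mn}$,
the identities $\int\nabla(\phi u)\,dx=0$ and \eqref{eq:weak} say that
\begin{equation*}
  \sum_{j\in\{m,n\}}\frac{1}{\Gamma_j\mu_j}\int_{\Omega_j}\nabla(\phi\cH)\,dx=0,
  \qquad
  \sum_{j\in\{m,n\}}\frac{D_j}{\Gamma_j\mu_j}\int_{\Omega_j}\div(\phi\nabla\cH)\,dx=0 .
\end{equation*}
If $\phi\ge0$ is a sufficiently narrow bump at a point as in \eqref{eq:cond2}, the
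integrals are nonzero by the divergence theorem. They then give the ratios of
$\Gamma\mu$ and of $D/(\Gamma\mu)$ across the interface, while \eqref{eq:ratio}
gives $\mu/D$.

\section{Conclusion}
\label{sec:conclusion}

Two piecewise constant media with the same photoacoustic data have proportional
fluences. Their optical coefficients differ by a common factor, which can jump only
across interfaces that carry no light flux. This one fact yields the location of the
jumps, the uniqueness of the parameters and the list of sufficient reference values.
It concerns exact data, and we have not addressed stability or numerical
reconstruction.

\appendix

\section{Standard facts}
\label{sec:facts}

Besides Fubini's theorem, we used the following results.

\begin{enumerate}
\item[(1)] \emph{Weak derivatives.} If $v\in H^1_{\mathrm{loc}}(U)$ is locally
bounded below by a positive constant, then $\log v\in H^1_{\mathrm{loc}}(U)$ by the
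chain rule \cite[Lemma~7.5]{GilTru01}. A locally integrable function with zero weak
gradient on a connected open set is constant.

\item[(2)] \emph{Interior regularity.} A weak solution of $\Delta v=\kappa v$ with
constant $\kappa$ is smooth \cite[Corollary~8.11]{GilTru01}.

\item[(3)] \emph{Divergence theorem.} Let a $C^1$ graph $\Sigma$ cut an open set $V$
into two sides, and let $V_+$ be one of them, with outer normal $\nu$. Suppose that
$F\in C^1(V_+;\mathbb{R}^3)$ extends continuously to $\Sigma$, vanishes outside a
compact subset of $V$ and has integrable divergence. Then
$\int_{V_+}\div F\,dx=\int_\Sigma F\cdot\nu\,dA$. (Shift $\Sigma$ by $\epsilon$ into
$V_+$, apply the classical theorem and let $\epsilon\to0$.) In
Lemma~\ref{lem:comparison}(b), $F=\phi D_m\nabla u_m$.
\end{enumerate}

\end{document}
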